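\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prb}[thm]{Problem}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\fdeg}{\operatorname{Fdeg}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Optimal Ax Katz type results]{Optimal Ax Katz type results on abelian groups and finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the exact power of $p$ that divides the number of common zeroes of all systems of functions of given functional degrees between finite abelian $p$-groups, provided that the degrees reach an explicit threshold. No threshold is needed if the domain or the codomains are elementary abelian. We also extend the Ax Katz Theorem to all rings of prime power order.
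\end{abstract}
\maketitle

\section{Introduction}

By the theorem of C.~Chevalley and E.~Warning \cite{Ch,Wa}, the number of common zeroes of polynomials of degrees $d_1,\ldots,d_r$ in $N$ variables over $\F_q$ is a multiple of the characteristic as soon as $N>\sum d_j$. J.~Ax and N.M.~Katz \cite{Ax,Ka} showed that this number is then divisible by $q^{\lceil (N-\sum d_j)/\max d_j\rceil}$, and that the exponent is best possible. E.~Aichinger and J.~Moosbauer \cite{AM} carried the first result over to abelian groups. Let $A=\prod_{i=1}^N\Z_{p^{\alpha_i}}$, let $f_j:A\to\Z_{p^{\beta_j}}$ have \emph{functional degree} at most $d_j$, and let $V$ be the set of common zeroes of $f_1,\ldots,f_r$. (Noncyclic codomains are handled by passing to coordinates.) Their Theorem~12.2, in the form given in \cite[Corollary~1.7]{CS3}, states that $p$ divides $|V|$ if
\begin{equation}\label{eq:AM}
\sum_{i=1}^N(p^{\alpha_i}-1)>\sum_{j=1}^r d_j\,(p^{\beta_j}-1).
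\end{equation}
Building on work of R.M.~Wilson \cite{Wi} and D.J.~Grynkiewicz \cite{Gr}, P.L.~Clark and U.~Schauz obtained higher powers of $p$, first for elementary abelian $A$ \cite{CS2} and then for all $A$ \cite[Theorem~1.6]{CS3}. Theirs is the strongest general bound that we know of. It is nontrivial precisely when \eqref{eq:AM} holds.

In this article, we replace these bounds with the exact value. Inequality~\eqref{eq:AM} compares volumes: write each $p^{\alpha_i}-1$ as a sum of powers of $p$, and provide $p^{\beta_j}-1$ containers of capacity $d_j$ for each $j$. We show that the true criterion is a packing problem in which the powers of $p$ cannot be cut, and in which each container carries an explicit overhead. With $\alpha:=\max\alpha_i$, suppose that
\begin{equation}\label{eq:range}
d_j\ge p^{\alpha-1}\bigl(1+(\beta_j-1)(p-1)\bigr)\quad\text{for all }j.
\end{equation}
Then the greatest common divisor of all possible numbers $|V|$ is $p^\mu$, where $\mu$ is the least cost of a packing (Theorem~\ref{thm:main}). In particular, we obtain the optimal form of Warning's First Theorem for these parameters (Corollary~\ref{cor:warn}). If $A$ or all codomains are elementary abelian, we give closed formulae without any restriction on the degrees (Corollaries~\ref{cor:elemA} and~\ref{cor:elemB}). The gain can be large. For a function $\Z_{p^2}^N\to\Z_{p^2}$ of degree at most $p^2$, the results of \cite{AM,CS3} give $p\mid|V|$ for $N>p^2$, whereas the exact condition is $N>p$. For the remaining small degrees we prove only a lower bound (Corollary~\ref{cor:small}), and the exact value stays open (Problem~\ref{prb:small}).

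Aichinger and Moosbauer also proved Warning's First Theorem for every ring of prime power order \cite[Theorem~12.6]{AM}. We show that for polynomials in $N$ variables over a ring with $p^\ell$ elements, commutative or not, $|V|$ is divisible by $p^{\lceil \ell(N-\sum d_j)/\max d_j\rceil}$ whenever $N>\sum d_j$ (Theorem~\ref{thm:ring}). Here the degrees are unrestricted, and matrix rings attain the bound. This was known for rings of prime characteristic \cite[Theorem~1.3]{CS2}, and the exact divisibility is known for commutative principal rings \cite{MR,KaD}. For a general ring with additive group $\Z_{p^a}^m$, the bound of \cite{CS3} has a factor smaller than $2m$ in the place of our $\ell=am$.

The pivotal step for groups is to find the least functional degree of a lift of a given function $A\to\Z_p$ to $\Z_{p^\beta}$ (Corollary~\ref{cor:lift}). For elementary abelian $A$, this amounts to the classification of nonclassical polynomials by T.~Tao and T.~Ziegler \cite{TZ}, and for cyclic $A$, it is closely related to the known $K$-theory of lens spaces. The powers of the augmentation ideal of $\Z[A]$ are described in other terms in \cite{Ha,BT}; we do not use these descriptions. Our summation argument follows Wilson \cite{Wi}, and our proof of optimality is a polarization argument in the spirit of H.N.~Ward \cite{Wd1}. Ward \cite{Wd2} also determined the divisibility of the radical powers of modular group algebras, which concerns the case of one function into $\Z_p$. Over finite fields, exact exponents are expressed as minimization problems in \cite{MSCK}.

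\section{Definition of the weight}\label{sec:weight}

Throughout, $p$ is a prime, $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$, $\ul{n}=\{1,\ldots,n\}$, $\Z_n=\Z/n\Z$, and $\phi_k:=(p-1)p^k$. Until the end of Section~\ref{sec:explicit}, we fix $A=\prod_{i=1}^N\Z_{p^{\alpha_i}}$ with $\alpha_i\in\N$, and $\alpha:=\max\alpha_i$. As in \cite{AM}, the group ring $\Z[A]$ has the basis $(\tau_a)_{a\in A}$ and acts on functions by $(\tau_a*f)(x)=f(x+a)$. Its augmentation ideal $I$ is generated by the elements $t_i:=\tau_{\varepsilon_i}-1$, where $\varepsilon_i$ is the $i$\,th unit vector. The functional degree $\fdeg(f)$ is the least $d\in\N_0$ with $I^{d+1}*f=0$. We write $V(f_1,\ldots,f_r)$ for the set of common zeroes of $f_1,\ldots,f_r$.

Let $\omega_k(t):=(1+t)^{p^k}-1$ and $\Phi_{k+1}:=\omega_{k+1}/\omega_k$. Since $\binom{p^k}{j}$ has $p$-adic valuation $k-v_p(j)$ for $1\le j\le p^k$, we have
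\begin{equation}\label{eq:omega}
\omega_k=t^{p^k}+\sum_{l=0}^{k-1}u_{k,l}\,p^{k-l}t^{p^l},\qquad \Phi_{k+1}=t^{\phi_k}+p\,u_k,
\end{equation}
where $u_{k,l},u_k\in\Z[t]$, $p\nmid u_{k,l}(0)$, and $u_k(0)=1$. We put $\Theta_{k,n}:=\Phi_{k+1}\cdots\Phi_{k+n}$. This polynomial is monic with simple zeroes, namely the numbers $\zeta-1$ where $\zeta$ is a root of unity of order $p^{k+1},\ldots,p^{k+n}$.

A \emph{digit} is a pair $(i,k)$ with $i\in\ul N$ and $0\le k<\alpha_i$. It has \emph{level} $k$, \emph{size} $p^k$, and \emph{height} $\alpha_i-k$. Let $\D$ be the multiset that contains every digit $p-1$ times. For a submultiset $S\subseteq\D$, we write $S(i,k)$ for the multiplicity of $(i,k)$ and $\sigma(S)$ for the sum of the sizes of the elements of $S$.

\begin{de}[Weight]
For $\beta\in\N$, the \emph{$\beta$-weight} of $S\subseteq\D$ is
\[
w_\beta(S):=\sigma(S)+\sum_{c=1}^{\beta-1}\max\bigl(\{0\}\cup\{\phi_k\mid (i,k)\in S,\ \alpha_i-k\le c\}\bigr).
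\]
\end{de}

The weight is monotone in $S$, and $w_\beta(S)\le\sigma(S)+(\beta-1)\phi_{\alpha-1}$. The largest weight of a single digit is
\[
\Delta(\beta):=p^{\alpha-1}+(\beta-1)\phi_{\alpha-1},
\]
so \eqref{eq:range} says that $d_j\ge\Delta(\beta_j)$.

A digit \emph{dominates} another one if its level is at least as large and its height is at most as large. A \emph{staircase} is a set of digits with levels $k_1<\dots<k_s$ and corresponding heights $n_1<\dots<n_s$. Given $S$ and $\beta$, there is a staircase $T\subseteq S$ of digits of height less than $\beta$ such that every digit of $S$ of height less than $\beta$ is dominated by an element of $T$. We call the elements of $T$ the \emph{corners} of $S$. With $n_{s+1}:=\beta$, we have
\begin{equation}\label{eq:stair}
w_\beta(S)-\sigma(S)=w_\beta(T)-\sigma(T)=\sum_{l=1}^s(n_{l+1}-n_l)\,\phi_{k_l}.
\end{equation}

For $x\in A$, we write $x_i=\sum_k x_{i,k}p^k$ with $0\le x_{i,k}<p$, and we set
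\[
X_S(x):=\prod_{i,k}\binom{x_{i,k}}{S(i,k)},\qquad
\omega^S:=\prod_{(i,k)\in S}\omega_k(t_i),\qquad
t^S:=\prod_{(i,k)\in S}t_i^{p^k}.
\]
Expanding $\tau_x=\prod_{i,k}(1+\omega_k(t_i))^{x_{i,k}}$, we see that every function $f$ from $A$ to an abelian group satisfies
\begin{equation}\label{eq:expand}
f(x)=\sum_{S\subseteq\D}X_S(x)\cdot(\omega^S*f)(0).
\end{equation}
There are $|A|$ submultisets of $\D$, and hence the $X_S$ form a basis of $\Z_p^A$.

\section{A lower bound for the functional degree}\label{sec:lower}

In this section, we compute in the finite local ring $R:=\Z_{p^\beta}[A]$, and $I$ denotes its augmentation ideal. Both $p$ and $I$ are nilpotent.

\begin{lem}\label{lem:one}
Let $(i,k)$ be a digit of height $n$, and let $t:=t_i$, $\rho:=\phi_k$, $\qq:=(p,t^\rho)^{n-1}$. For $m\in\N_0$, let $e_m:=p^k+m\rho$. Then
\[
p^{n-1+m}\omega_k(t)\in t^{e_m}\qq+(p^{n+mp})
\quad\text{and}\quad
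p^nt^{e_m}\in t^{e_m+\rho}\qq+(p^{n+mp+1}).
\]
\end{lem}
\begin{proof}
Fix $y\in\{0,1\}$. A monomial $p^{n-1+c}t^a$, with integers $c>-n$ and $a\ge0$, is called \emph{good} if
\[
a+c\rho\ge e_m+y\rho\quad\text{and}\quad a+c\rho/p\ge e_m+y\rho/p.
\]
We claim that every good monomial lies in $t^{e_m+y\rho}\qq+(p^{n+mp+y})$. If $c\le0$, this follows from the first inequality. If $a<p^k$, the second inequality gives $c>mp+y$, which again suffices.

Suppose that the claim fails. Only finitely many pairs $(c,a)$ give nonzero monomials, so we may choose a counterexample with $a+c\rho$ maximal and, subject to this, $c$ minimal. It is a multiple of $p^nt^{p^k}$. By \eqref{eq:omega} and $\omega_{\alpha_i}(t)=0$, it is therefore an $R$-linear combination of the monomials that belong to the pairs $(c-l,\,a+p^{k+l}-p^k)$ with $-k\le l\le n$ and $l\ne0$. For $l>0$ we have $p^{k+l}-p^k\ge l\rho$, and for $l<0$ we have $p^k-p^{k+l}\le|l|\rho/p$. Hence these monomials are good, $a+c\rho$ has not decreased, and it has increased if $l<0$. So none of them is a counterexample. This contradiction proves the claim.

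The monomial $p^nt^{e_m}$ is good for $y=1$, which gives the second assertion. For the first one, \eqref{eq:omega} shows that $\Theta_{k,n}(t)\in up^n+t^\rho\qq$ for a unit $u$. Since $\Theta_{k,n}(t)\,\omega_k(t)=0$, we obtain $p\qq\,\omega_k(t)\subseteq t^\rho\qq\,\omega_k(t)$, and thus $p^{n-1+m}\omega_k(t)\in t^{m\rho}\qq\,\omega_k(t)$. This ideal is contained in the one generated by the monomials $p^{n-1-l+L}\,t^{(m+l)\rho+p^{k-L}}$ with $0\le l<n$ and $0\le L\le k$. These are good for $y=0$.
\end{proof}

To apply this lemma to several digits in succession, we use filtrations. A \emph{filtration} is a descending sequence $(F^a)_{a\in\N_0}$ of ideals of $R$ with $IF^a\subseteq F^{a+1}$. For $c\in\N_0$ and $\rho\in\N$, let
\[
F^a_{c,\rho}:=\sum_{l=0}^c p^{c-l}F^{a+l\rho}.
\]
The filtration has \emph{type} $(c,\rho)$ if $p^{c+1}F^a\subseteq F^{a+\rho}_{c,\rho}$ for all $a$. It then also has type $(c,\rho')$ for all $\rho'\le\rho$. Moreover, $pF^a_{c,\rho}\subseteq F^{a+\rho}_{c,\rho}$, and consequently
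\begin{equation}\label{eq:type}
p^jF^b\subseteq F^a_{c,\rho}\quad\text{whenever } b+(j-c)\rho\ge a.
\end{equation}

\begin{lem}\label{lem:filt}
Let $F$ be a filtration of type $(c,\rho^*)$. Let $T$ be a staircase each of whose digits has height at most $c$ and a level $k$ with $p\phi_k\le\rho^*$. Then $\omega^TF^a_{c,\rho^*}\subseteq F^{a+w_{c+1}(T)}$ for all $a\in\N_0$.
\end{lem}
\begin{proof}
We use induction on $|T|$; the case $T=\varnothing$ is clear. Let $(i,k)$ be the digit of largest level in $T$, let $T':=T\setminus\{(i,k)\}$, and take $n,t,\rho,\qq$ from Lemma~\ref{lem:one}. With $m:=c-n+1$ and $e:=e_m$, we have $w_{c+1}(T)=e+w_n(T')$ and $e\le(m+1)\rho$. We define a new filtration by
\[
G^a:=\sum_{j=0}^m\bigl(t^{e_{m-j}}F^{a+jp\rho}+p^{m-j}F^{a+e+j\rho}\bigr)\subseteq F^{a+e},
\]
and we abbreviate $H^a:=G^a_{n-1,\rho}$. For $0\le j\le m$ and $y\in\{0,1\}$, we have
\begin{align}
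F^{a+e}_{c,\rho}&\subseteq H^a,\label{eq:H1}\\
t^{e_{m-j}}\qq\,F^{a+jp\rho}&\subseteq H^a,\label{eq:H2}\\
p^{n+(m-j)p+y}F^{a+jp\rho}&\subseteq H^{a+y\rho}.\label{eq:H3}
\end{align}
The first two inclusions follow from the definition of $G$. The third one follows from \eqref{eq:type} and \eqref{eq:H1}, because
\[
jp\rho+\bigl(n+(m-j)p+y-c\bigr)\rho=\bigl(1+m(p-1)+y\bigr)\rho\ge e+y\rho.
\]

The filtration $G$ has type $(n-1,\rho)$. Indeed, $p^nt^{e_{m-j}}F^{a+jp\rho}\subseteq H^{a+\rho}$ by the second assertion of Lemma~\ref{lem:one} together with \eqref{eq:H2} and \eqref{eq:H3}, and $p^{n+m-j}F^{a+e+j\rho}\subseteq H^{a+\rho}$ by \eqref{eq:type} and \eqref{eq:H1}.

Next, we show that $\omega_k(t)\,p^{c-j}F^{a+jp\rho}\subseteq H^a$ for $0\le j\le c$. For $j\le m$, we have $c-j=n-1+(m-j)$, and we use the first assertion of Lemma~\ref{lem:one} with \eqref{eq:H2} and \eqref{eq:H3}. For $j>m$, we have $j(p-1)\rho\ge e$, so $p^{c-j}F^{a+jp\rho}\subseteq H^a$ by \eqref{eq:type} and \eqref{eq:H1}. As $\rho^*\ge p\rho$, it follows that $\omega_k(t)F^a_{c,\rho^*}\subseteq H^a$. The induction hypothesis applies to $G$ and $T'$, and it gives
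\[
\omega^TF^a_{c,\rho^*}\subseteq\omega^{T'}H^a\subseteq G^{a+w_n(T')}\subseteq F^{a+e+w_n(T')}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:lower}
Let $B$ be an abelian group with $p^\beta B=0$, let $f:A\to B$, and let $S\subseteq\D$. If $p^{\beta-1}\omega^S*f\ne0$, then $\fdeg(f)\ge w_\beta(S)$.
\end{thm}
\begin{proof}
Since $p^\beta=0$ in $R$, the filtration $F^a:=I^a$ has type $(\beta-1,\rho^*)$ for every $\rho^*$. Let $T$ be the set of corners of $S$. Lemma~\ref{lem:filt} gives $p^{\beta-1}\omega^T\in I^{w_\beta(T)}$. Since $\omega_k(t_i)\equiv t_i^{p^k}\pmod p$, we have $p^{\beta-1}\omega^S=p^{\beta-1}\omega^Tt^{S\setminus T}$. By \eqref{eq:stair}, this element lies in $I^{w_\beta(S)}$.
\end{proof}

\section{Functions of minimal degree}\label{sec:upper}

We now construct functions that attain the bound of Theorem~\ref{thm:lower}. The construction uses Gaussian binomial coefficients and the following lemma.

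\begin{lem}\label{lem:order}
Let $0\le k_1<\dots<k_s$ and $1\le n_1<\dots<n_s<n_{s+1}=\beta$. Let $P_i:=(n_{i+1}-n_i)\phi_{k_i}$ and $P:=\sum P_i$. Then $p^{\beta-1}$ does not lie in the ideal of $\Z[z_1,\ldots,z_s]$ generated by $p^\beta$, the polynomials $\Theta_i:=\Theta_{k_i,n_i}(z_i)$, and the monomials of degree $P+1$.
\end{lem}
\begin{proof}
We may assume $s\ge1$. Put $q_i:=1+z_i$ and $G_s:=z_s^{P_s+1}$. For $i<s$, let $\kappa_i:=k_{i+1}-k_i$ and
\[
G_i:=\bigl(q_i-q_{i+1}^{p^{\kappa_i}}\bigr)\prod_{j=1}^{n_{i+1}-n_i}\ \prod_{\substack{0<u<p^{k_i+1}\\ p\nmid u}}\bigl(q_i^u-q_{i+1}^{p^{\kappa_i+j}}\bigr).
\]
This product has $P_i+1$ factors. Let $\Lambda$ be the ring of power series in $z_1,\ldots,z_s$ over the $p$-adic integers, and let $J:=(\Theta_1,G_1,\ldots,G_s)\subseteq\Lambda$. We show that $J$ contains all $\Theta_i$ and all monomials of degree $P+1$, but not $p^{\beta-1}$. This suffices: as $\Lambda$ is local, $p^{\beta-1}\in J+(p^\beta)$ would imply $p^{\beta-1}\in J$.

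Let $i<s$, and replace $q_i$ with a root of unity $\zeta$ of order $p^l$, where $k_i<l\le k_i+n_i$. The zeroes $q_{i+1}$ of the factor with index $(j,u)$ are simple, and they are roots of unity of order $p^{l+\kappa_i+j}$; here the first factor has $j=0$. We have $k_{i+1}<l+\kappa_i+j\le k_{i+1}+n_{i+1}$, so they are zeroes of $\Theta_{i+1}$. Different factors have no common zero, because the powers $\zeta^u$ are distinct. Now $\pm G_i$ is monic in $q_{i+1}$, and we have just shown that the remainder of $\Theta_{i+1}$ modulo $G_i$ vanishes at every zero of $\Theta_i$. Hence $\Theta_{i+1}\in(\Theta_i,G_i)$, and all $\Theta_i$ lie in $J$.

For $i<s$, the lowest homogeneous part of $G_i$ is a form of degree $P_i+1$ in $z_i$ and $z_{i+1}$ in which $z_i^{P_i+1}$ has a unit coefficient. Modulo these forms and $G_s$, every form reduces to a form of the same degree that has degree at most $P_i$ in each $z_i$. A form of degree $P+1$ therefore reduces to $0$. Thus $(z_1,\ldots,z_s)^{P+1}\subseteq J+(z_1,\ldots,z_s)^{P+2}$, and Nakayama's Lemma gives $(z_1,\ldots,z_s)^{P+1}\subseteq J$.

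Finally, we filter $\Lambda$ by assigning the value $1$ to $p$ and the value $1/\phi_{k_i}$ to $z_i$. The associated graded ring is $\F_p[z_0,\ldots,z_s]$, where $z_0$ is the initial form of $p$. By \eqref{eq:omega}, the initial forms of $\Theta_1$, of $G_i$ for $i<s$, and of $G_s$ are, up to nonzero constants,
\[
z_0^{n_1-1}\bigl(z_0+z_1^{\phi_{k_1}}\bigr),\qquad
z_i^{P_i}\bigl(z_i-z_{i+1}^{p^{\kappa_i}}\bigr),\qquad z_s^{P_s+1}.
\]
This system is triangular and monic in $z_0,\ldots,z_s$, respectively. Hence it is a regular sequence, and the divisors of $M:=z_0^{n_1-1}\prod z_i^{P_i}$ form a basis of the quotient. The relations of a regular sequence are generated by the Koszul relations, which lift to $\Lambda$. Therefore these forms generate the ideal of all initial forms of $J$. Modulo them, $z_0^{\beta-1}\equiv\pm z_0^{n_1-1}z_1^{(\beta-n_1)\phi_{k_1}}$ and
\[
z_i^{(\beta-n_i)\phi_{k_i}}\equiv z_i^{P_i}\,z_{i+1}^{(\beta-n_{i+1})\phi_{k_{i+1}}}\quad\text{for } i<s.
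\]
So $z_0^{\beta-1}\equiv\pm M\not\equiv0$, and $p^{\beta-1}\notin J$.
\end{proof}

\begin{thm}\label{thm:upper}
For all $S\subseteq\D$ and $\beta\in\N$, there is $h:A\to\Z_{p^\beta}$ with $h\equiv X_S\pmod p$ and $\fdeg(h)\le w_\beta(S)$.
\end{thm}
\begin{proof}
Let $P:=w_\beta(S)-\sigma(S)$, $e_i:=\sum_kS(i,k)p^k$, and $K:=\{i\mid e_i>0\}$. For $i\in K$, let $(i,k_i)$ be the digit of largest level in coordinate $i$ that occurs in $S$, and let $n_i$ be its height. All corners of $S$ are among these digits. Let $J$ be the ideal of $\Z[z_i\mid i\in K]$ generated by $p^\beta$, the $\Theta_{k_i,n_i}(z_i)$, and the monomials of degree $P+1$.

We claim that $p^{\beta-1}\notin J$. If $n_i\ge\beta$, we substitute $0$ for $z_i$, which turns $\Theta_{k_i,n_i}(z_i)$ into $p^{n_i}$. Otherwise, we choose a corner $(j,k_j)$ that dominates $(i,k_i)$ and substitute $\omega_{k_j-k_i}(z_j)$ for $z_i$. This turns $\Theta_{k_i,n_i}(z_i)$ into $\Theta_{k_j,n_i}(z_j)$, a multiple of $\Theta_{k_j,n_j}(z_j)$. By \eqref{eq:stair}, the substitution maps $J$ into the ideal of Lemma~\ref{lem:order}, and the claim follows.

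Hence there is an additive map $\lambda_0$ from the polynomial ring to $\Z_{p^\beta}$ with $\lambda_0(J)=0$ and $\lambda_0(1)=1$. Let $M$ be a monomial of largest degree such that $\lambda_0(M)$ is a unit, and let $\lambda(u):=\lambda_0(Mu)/\lambda_0(M)$. Then $\lambda(J)=0$, $\lambda(1)=1$, and $\lambda$ maps all other monomials into $p\Z_{p^\beta}$. For $x\in\N_0^N$, we define
\[
h(x):=\lambda\Bigl(\prod_{i\in K}\gauss{x_i}{e_i}_{1+z_i}\Bigr),
\quad\text{where}\quad
\gauss{x}{e}_q=\prod_{a=0}^{e-1}\frac{q^{x-a}-1}{q^{a+1}-1}\in\Z[q].
\]
If $q$ is a root of unity of order $p^l$ with $k_i<l\le\alpha_i$, then $e_i<p^l$. So the denominators in $\gauss{x_i}{e_i}_q$ do not vanish, and its value depends only on $x_i$ modulo $p^{\alpha_i}$. Thus replacing $x_i$ with $x_i+p^{\alpha_i}$ changes $\gauss{x_i}{e_i}_{1+z_i}$ by a multiple of $\Theta_{k_i,n_i}(z_i)$, and $h$ is well defined on $A$.

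From $((1+z)^{x-a}-1)/z=\sum_c\binom{x-a}{c+1}z^c$, we see that the coefficient of $z^c$ in $\gauss{x}{e}_{1+z}$ is an integer-valued polynomial in $x$ of degree at most $e+c$. For $c=0$, it is $\binom xe$. Since $\lambda$ vanishes on monomials of degree greater than $P$, we obtain $\fdeg(h)\le\sum e_i+P=w_\beta(S)$. Modulo $p$, we have $h(x)\equiv\prod\binom{x_i}{e_i}\equiv X_S(x)$ by Lucas's Theorem.
\end{proof}

Together with \eqref{eq:expand}, Theorems~\ref{thm:lower} and~\ref{thm:upper} yield:

\begin{cor}\label{cor:lift}
Let $g=\sum_Sc_SX_S$ be a nonzero function from $A$ to $\Z_p$. The least functional degree of a function $f:A\to\Z_{p^\beta}$ with $f\equiv g\pmod p$ is $\max\{w_\beta(S)\mid c_S\ne0\}$.
\end{cor}

\section{The coefficients of a function of bounded degree}\label{sec:coeff}

Theorem~\ref{thm:lower} controls those coefficients in \eqref{eq:expand} that are units. The next lemma controls the others. It is the main reason for our assumption on the degrees.

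\begin{lem}[Splitting]\label{lem:split}
Let $f:A\to\Z_{p^\beta}$ with $\fdeg(f)\le d$, where $\beta=1$ or $d\ge\Delta(\beta)$. Let $0\le c<\beta$ and $S\subseteq\D$. If $p^{\beta-1-c}\omega^S*f\ne0$, then $S$ can be partitioned into at most $p^c$ parts of $\beta$-weight at most $d$.
\end{lem}
\begin{proof}
We use induction on $c$. The case $c=0$ is Theorem~\ref{thm:lower}. Let $c\ge1$, $b:=\beta-c$, and $S\ne\varnothing$. Suppose first that $p^{b-1+|U|}\omega^{S\setminus U}*f\ne0$ for some nonempty $U\subseteq S$, where $|U|$ counts multiplicities. Then $|U|\le c$. We split $S\setminus U$ by the induction hypothesis and $U$ into single digits. This gives at most $p^{c-|U|}+|U|\le p^c$ parts.

Now suppose that there is no such $U$. We write each factor $t_i^{p^k}$ of $t^S$ as $\omega_k(t_i)$ plus a multiple of $p$ and expand. This gives
\[
p^{b-1}t^S*f=p^{b-1}\omega^S*f\ne0,\qquad p^bt^{S\setminus\{s\}}*f=0\ \text{ for all }s\in S.
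\]
In particular, $\sigma(S)\le d$.

Assume that $S$ contains a digit $s$ of level $\alpha-1$, and let $g:=t^{S\setminus\{s\}}*f$. Then $p^bg=0$ and $p^{b-1}\omega^{\{s\}}*g\ne0$. Theorem~\ref{thm:lower} gives $\fdeg(g)\ge\Delta(b)$, and hence $\sigma(S)\le d-(b-1)\phi_{\alpha-1}$. All sizes are powers of $p$ dividing $p^{\alpha-1}$, so a multiset of size at least $p^{\alpha-1}$ contains one of size exactly $p^{\alpha-1}$. Such a part has weight at most $\Delta(\beta)\le d$. After removing at most $c(p-1)$ such parts, the rest has size at most $d-(\beta-1)\phi_{\alpha-1}$, and hence weight at most $d$. We have used at most $1+c(p-1)\le p^c$ parts.

In the remaining case, all levels in $S$ are at most $\alpha-2$. Then every part of size at most $C:=d-(\beta-1)\phi_{\alpha-2}$ has weight at most $d$, and $d\ge\Delta(\beta)$ implies $C\ge d/2+p^{\alpha-2}$. A maximal $S'\subseteq S$ with $\sigma(S')\le C$ is either $S$ or has size greater than $d/2$. So the two parts $S'$ and $S\setminus S'$ suffice.
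\end{proof}

We also need a result on the group ring of the codomain. Its first part goes back to C.S.~Weisman \cite{We} and Wilson \cite{Wi}. For $m\in\N_0$, let
\[
\nu_\beta(m):=\min\{c\in\N_0\mid m\le p^\beta-1+c\,\phi_{\beta-1}\}.
\]

\begin{lem}\label{lem:weisman}
In $\Z[\Z_{p^\beta}]$, let $y:=\tau_1-1$.
\begin{enumerate}
\item\label{it:w1} The largest power of $p$ that divides $y^m$ is $p^{\nu_\beta(m)}$.
\item\label{it:w2} Let $a_l\in p^{c_l}\Z_{p^\beta}$ with $0\le c_l<\beta$ for $l\in\ul n$, and let $m:=\sum p^{c_l}$. Then $p^{\nu_\beta(m)}$ divides $\prod_l(\tau_{a_l}-1)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite[Theorem~4.9]{CS1}, the augmentation ideal $(y)$ of $\Z_{p^h}[\Z_{p^\beta}]$ has nilpotency degree $p^\beta+(h-1)\phi_{\beta-1}$ for each $h\in\N$. This is \eqref{it:w1}. For \eqref{it:w2}, note that $\tau_{a_l}-1$ is a multiple of $\omega_{c_l}(y)\in(y^{p^{c_l}},p)$, and that $p^{c_l}\le\phi_{\beta-1}$. So the product is a combination of elements $p^jy^{m'}$ with $m'\ge m-j\phi_{\beta-1}$. These satisfy $j+\nu_\beta(m')\ge\nu_\beta(m)$.
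\end{proof}

\section{The Ax Katz Theorem on abelian groups}\label{sec:main}

Let $r\in\N$, and let $\beta_1,\ldots,\beta_r,d_1,\ldots,d_r\in\N$.

\begin{de}[Packing]
A \emph{packing} is a partition of $\D$ into parts, each of which has a colour $j\in\ul r$, such that every part $S$ of colour $j$ satisfies $w_{\beta_j}(S)\le d_j$. If there are $m_j$ parts of colour $j$, the \emph{cost} of the packing is $\sum_{j=1}^r\nu_{\beta_j}(m_j)$.
\end{de}

Thus $p^{\beta_j}-1$ parts of colour $j$ are free, and each further batch of $(p-1)p^{\beta_j-1}$ parts of this colour costs $1$.

\begin{thm}\label{thm:main}
Let $A=\prod_{i=1}^N\Z_{p^{\alpha_i}}$. Assume that $d_j\ge\Delta(\beta_j)$ for at least one $j$, and for all $j$ with $\beta_j\ge2$. Let $\mu$ be the least cost of a packing. Then we have:
\begin{enumerate}
\item\label{it:m1} For all $f_j:A\to\Z_{p^{\beta_j}}$ with $\fdeg(f_j)\le d_j$, $p^\mu$ divides $|V(f_1,\ldots,f_r)|$.
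\item\label{it:m2} There are such functions for which $p^{\mu+1}$ does not divide $|V(f_1,\ldots,f_r)|$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose $j_0$ with $d_{j_0}\ge\Delta(\beta_{j_0})$. Every single digit can be a part of colour $j_0$, so packings exist. Let $B:=\prod_j\Z_{p^{\beta_j}}$, and regard its factors as subgroups. For $f=(f_1,\ldots,f_r):A\to B$, let
\[
\theta(f):=\sum_{x\in A}\tau_{f(x)}\in\Z[B].
\]
The coefficient of $\tau_b$ in $\theta(f)$ is the number of zeroes of $f-b$.

\eqref{it:m1} We show that $p^\mu$ divides $\theta(f)$. Let $a_{j,S}:=(\omega^S*f_j)(0)$. We only consider pairs $(j,S)$ with $a_{j,S}\ne0$, and we let $c_{j,S}<\beta_j$ be the $p$-adic valuation of $a_{j,S}$. By \eqref{eq:expand}, $\tau_{f(x)}=\prod_{j,S}\tau_{a_{j,S}}^{X_S(x)}$. The Binomial Theorem writes $\theta(f)$ as a finite sum, over families $(m_{j,S})$ in $\N_0$, of the terms
\begin{equation}\label{eq:term}
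\Bigl(\sum_{x\in A}\prod_{j,S}\binom{X_S(x)}{m_{j,S}}\Bigr)\cdot\prod_{j,S}(\tau_{a_{j,S}}-1)^{m_{j,S}}.
\end{equation}
We fix one family and set
\[
E_{i,k}:=\sum_{j,S}m_{j,S}\,S(i,k),\qquad M_j:=\sum_Sm_{j,S}\,p^{c_{j,S}}.
\]
Let $u$ be the number of digits $(i,k)$ with $E_{i,k}<p-1$.

The product $\prod_{j,S}\binom{X_S(x)}{m_{j,S}}$ is an integer-valued polynomial in the variables $x_{i,k}$, of degree at most $E_{i,k}$ in $x_{i,k}$. It is therefore an integer combination of products $\prod_{i,k}\binom{x_{i,k}}{b_{i,k}}$ with $b_{i,k}\le E_{i,k}$. For $b<p-1$, the sum $\sum_{\xi=0}^{p-1}\binom\xi b=\binom p{b+1}$ is divisible by $p$. Hence $p^u$ divides the first factor of \eqref{eq:term}. By Lemma~\ref{lem:weisman}\eqref{it:w2}, the second factor is divisible by $p^{\sum_j\nu_{\beta_j}(M_j)}$.

Now we take $m_{j,S}$ copies of each $S$, and we use Lemma~\ref{lem:split} to split each copy into at most $p^{c_{j,S}}$ parts of colour $j$. This gives at most $M_j$ parts of colour $j$, and altogether the parts contain $(i,k)$ exactly $E_{i,k}$ times. For each of the $u$ digits that occur too rarely, we add $p-1$ singletons of colour $j_0$. Since $p-1\le\phi_{\beta_{j_0}-1}$, this raises the cost by at most $u$. After deleting surplus digits, we have a packing. Thus $\mu\le u+\sum_j\nu_{\beta_j}(M_j)$, and $p^\mu$ divides \eqref{eq:term}.

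\eqref{it:m2} Let $S_1,\ldots,S_n$ be a packing of cost $\mu$, let $j(l)$ be the colour of $S_l$, and let $m_j$ be the number of parts of colour $j$. Theorem~\ref{thm:upper} gives functions $h_l:A\to\Z_{p^{\beta_{j(l)}}}\subseteq B$ with $h_l\equiv X_{S_l}\pmod p$ and $\fdeg(h_l)\le d_{j(l)}$. For $U\subseteq\ul n$, the components of $f_U:=\sum_{l\in U}h_l$ satisfy the degree bounds. Let
\[
\Xi:=\sum_{U\subseteq\ul n}(-1)^{n-|U|}\theta(f_U)=\sum_{x\in A}\prod_{l=1}^n(\tau_{h_l(x)}-1).
\]
Let $y_j$ be the element $\tau_1-1$ of the $j$\,th factor of $B$. By the geometric series, $\tau_{h_l(x)}-1$ is the product of $y_{j(l)}$ and an element whose augmentation is congruent to $X_{S_l}(x)$ modulo $p$. Hence $\Xi=v\prod_jy_j^{m_j}$, where the augmentation of $v$ is congruent modulo $p$ to
\[
\sum_{x\in A}\prod_lX_{S_l}(x)=\prod_{i,k}\ \sum_{\xi=0}^{p-1}\prod_l\binom{\xi}{S_l(i,k)}.
\]
Since $\sum_lS_l(i,k)=p-1$, each inner sum adds up the values of a polynomial over $\F_p$ of degree exactly $p-1$. It is therefore nonzero modulo $p$. So $v$ is a unit in the local ring $\Z_{p^{\mu+1}}[B]$. By Lemma~\ref{lem:weisman}\eqref{it:w1} and $\Z[B]=\bigotimes_j\Z[\Z_{p^{\beta_j}}]$, the element $\prod_jy_j^{m_j}$ is not divisible by $p^{\mu+1}$. Then neither is $\Xi$, and hence neither is some $\theta(f_U)$. For a suitable $b\in B$, the components of $f_U-b$ are the required functions.
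\end{proof}

\begin{cor}[Warning's First Theorem]\label{cor:warn}
Under the assumptions of Theorem~\ref{thm:main}, the following are equivalent:
\begin{enumerate}
\item $p$ divides $|V(f_1,\ldots,f_r)|$ for all $f_j:A\to\Z_{p^{\beta_j}}$ with $\fdeg(f_j)\le d_j$.
\item There is no packing with at most $p^{\beta_j}-1$ parts of colour $j$ for each $j$.
\end{enumerate}
\end{cor}

Since $\sigma(\D)=\sum(p^{\alpha_i}-1)$ and $\sigma\le w_\beta$, inequality \eqref{eq:AM} implies the second condition. The converse fails. For example, let $A=\Z_{p^2}^N$, $r=1$, $\beta_1=2$, and $d_1=p^2$. A digit of level $1$ has weight $p^2$ and fills a part by itself, while a part can hold $p^2$ digits of level $0$. Hence
\[
\mu=\nu_2\bigl(N(p-1)+\lceil N(p-1)/p^2\rceil\bigr).
\]
This is positive exactly for $N>p$, and it grows like $N(p^2+1)/p^3$. The bound of \cite[Theorem~1.6]{CS3} is positive for $N>p^2$, and it grows like $N(p+1)/p^3$.

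\section{Explicit values of the exponent}\label{sec:explicit}

In this section, the $d_j\in\N$ are arbitrary. The \emph{exact exponent} is the largest $\mu$ such that $p^\mu$ divides $|V(f_1,\ldots,f_r)|$ for all $f_j:A\to\Z_{p^{\beta_j}}$ with $\fdeg(f_j)\le d_j$. We write $\lceil x\rceil^+$ for $\max(0,\lceil x\rceil)$.

\begin{cor}\label{cor:elemA}
Let $A=\Z_p^N$, $b_j:=\min(\beta_j,\lceil d_j/(p-1)\rceil)$, and $e_j:=d_j-(b_j-1)(p-1)$. Then the exact exponent is
\[
\Bigl\lceil\frac{N-\sum_{j=1}^re_j\,(p^{b_j}-1)/(p-1)}{\max_j\, e_j\,p^{b_j-1}}\Bigr\rceil^+.
\]
\end{cor}
\begin{proof}
Suppose that the values of $f_j-f_j(0)$ generate a subgroup of order $p^b>1$. As a function into $\Z_{p^b}$, it is nonconstant modulo $p$, and Corollary~\ref{cor:lift} gives $d_j\ge1+(b-1)(p-1)$. Hence $b\le b_j$. If $f_j$ has a zero, it therefore maps into the subgroup of order $p^{b_j}$, and we may replace $\beta_j$ with $b_j$. Now Theorem~\ref{thm:main} applies. The multiset $\D$ has $N(p-1)$ elements, and a part of colour $j$ can hold any $e_j$ of them, but no more. The free parts hold $\sum e_j(p^{b_j}-1)$ digits, and a batch of colour $j$ holds $(p-1)p^{b_j-1}e_j$ further digits.
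\end{proof}

The lower bound of \cite[Theorem~1.7]{CS2} is the same expression with $\beta_j$ and $d_j$ in the places of $b_j$ and $e_j$.

\begin{cor}\label{cor:elemB}
Let $\beta_1=\dots=\beta_r=1$ and $D:=\max d_j$, and let $L\in\N$ satisfy $p^{L-1}\le D<p^L$. Put $\gamma_i:=\min(\alpha_i,L)$ and $s_k:=\sum_{i:\gamma_i>k}(p^{\gamma_i-k}-1)/(p-1)$. Then the exact exponent is
\[
\sum_{i=1}^N(\alpha_i-\gamma_i)+\max_{0\le k<L}\Bigl\lceil\frac{s_k-\sum_{j=1}^r\lfloor d_j/p^k\rfloor}{\lfloor D/p^k\rfloor}\Bigr\rceil^+.
\]
\end{cor}
\begin{proof}
In $\Z_p[A]$, we have $\omega_L(t_i)=t_i^{p^L}\in I^{D+1}$. Thus all $f_j$ factor through $A/p^LA$, which accounts for the first sum. We may hence assume $\alpha_i=\gamma_i$, and then Theorem~\ref{thm:main} applies, with $w_1=\sigma$. Placing the digits in order of decreasing size, we see that they fit into parts of capacities $C_1,C_2,\ldots$ if and only if $(p-1)s_k\le\sum_l\lfloor C_l/p^k\rfloor$ for all $k$. There are $p-1$ free parts of each capacity $d_j$, and each unit of cost is best spent on $p-1$ parts of capacity $D$.
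\end{proof}

For the degrees that these results leave out, we have the following bound.

\begin{cor}\label{cor:small}
Let $A$ and the $\beta_j$ be arbitrary, and let $N'$ be the number of indices $i$ with $\alpha_i=\alpha$. Then the exact exponent is at least the number of Corollary~\ref{cor:elemA}, formed with $N'$ and $\lceil d_j/p^{\alpha-1}\rceil$ in the places of $N$ and $d_j$.
\end{cor}
\begin{proof}
Let $Q:=p^{\alpha-1}$, and let $\bb$ be the ideal of $\Z_{p^{\beta_j}}[A]$ generated by the $\omega_{\alpha-1}(t_i)$. Since $\omega_1(\omega_{\alpha-1}(t_i))=0$, we have $p\bb\subseteq\bb^2$, and \eqref{eq:omega} gives $\bb\subseteq I^Q+pI$. Hence $\bb^2\subseteq I^Q\bb+I\bb^2$. As $I$ is nilpotent, $\bb^2\subseteq I^Q\bb$, and so $\bb^{m+1}\subseteq I^{mQ+1}$. Thus $f_j$ has degree at most $\lceil d_j/Q\rceil$ on each coset of $QA\cong\Z_p^{N'}$. We apply Corollary~\ref{cor:elemA} to each coset.
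\end{proof}

For instance, if $f_1,\ldots,f_r:\Z_{p^\alpha}^N\to\Z_{p^\alpha}$ have degrees at most $p^{\alpha-1}$, then $p$ divides $|V(f_1,\ldots,f_r)|$ as soon as $N>r$. The coordinate projections show that this condition is optimal.

Theorem~\ref{thm:main} itself does not extend to all degrees: the identity on $\Z_{p^2}$ has degree $1$ and a single zero, but no packing exists. We have not been able to settle the following problem.

\begin{prb}\label{prb:small}
Find the exact exponent when $\alpha\ge2$ and $d_j<\Delta(\beta_j)$ for some $j$ with $\beta_j\ge2$.
\end{prb}

\section{The Ax Katz Theorem on finite rings}\label{sec:ring}

For functions that come from polynomials, we can treat all degrees at once. As in the work on principal rings \cite{MR,KaD}, the idea is that a polynomial is almost linear on the cosets of a suitable subgroup of half length.

Let $\OO$ be a discrete valuation ring with prime element $\pi$ and residue field $\F_q$, and let $\ell(M)$ be the length of a finite $\OO$-module $M$. A map between $\OO$-modules is \emph{polynomial of degree at most $d$} if it is a sum of maps $x\mapsto\gamma(x,\ldots,x)$, where $\gamma$ is $\OO$-multilinear in $s$ arguments and $0\le s\le d$. For $M=\bigoplus_i\OO/\pi^{a_i}\OO$, let
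\[
M^-:=\bigoplus_i\pi^{\lceil a_i/2\rceil}\OO/\pi^{a_i}\OO,\qquad
M^+:=\bigoplus_i\pi^{\lfloor a_i/2\rfloor}\OO/\pi^{a_i}\OO.
\]
Then $\pi M^+\subseteq M^-\subseteq M^+$ and $\ell(M^-)+\ell(M^+)=\ell(M)$.

\begin{lem}\label{lem:half}
Every homomorphism $A\to B$ of finite $\OO$-modules maps $A^-$ into $B^-$ and $A^+$ into $B^+$. Every bilinear map on $A\times A$ vanishes on $A^-\times A^+$.
\end{lem}
\begin{proof}
It suffices to consider cyclic summands. A homomorphism $\OO/\pi^a\OO\to\OO/\pi^b\OO$ maps $1$ to a multiple of $\pi^{\max(0,b-a)}$. The first assertion follows from $\lceil a/2\rceil+\max(0,b-a)\ge\lceil b/2\rceil$ and the same inequality with floors. The second one follows from $\lceil a/2\rceil+\lfloor b/2\rfloor\ge\min(a,b)$.
\end{proof}

We use the Ax Katz Theorem \cite{Ka} in this form: if polynomials in $n$ variables over $\F_q$ have degrees bounded by numbers $e_i\in\N$, and $D\in\N$ satisfies $D\ge e_i$ for all $i$, then the number of common zeroes is divisible by $q^{\lceil(n-\sum e_i)/D\rceil^+}$.

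\begin{thm}\label{thm:module}
Let $A,B_1,\ldots,B_r$ be finite $\OO$-modules, and let $f_j:A\to B_j$ be polynomial of degree at most $d_j\in\N$. Then $q^\mu$ divides $|V(f_1,\ldots,f_r)|$, where
\[
\mu=\Bigl\lceil\frac{\ell(A)-\sum_{j=1}^rd_j\,\ell(B_j)}{\max_jd_j}\Bigr\rceil^+.
\]
\end{thm}
\begin{proof}
We may assume $D:=d_1\ge\dots\ge d_r$. Let $B:=\prod B_j$ and $f:=(f_1,\ldots,f_r)$. If $D=1$, the set of zeroes is empty or a coset of the kernel of a homomorphism $A\to B$, and the claim is clear. Let $D\ge2$. We fix $a\in A$ and count the zeroes in $a+A^+$.

Write $f(a+y)=f(a)+L(y)+Q(y)$, where $L$ is linear and $Q$ collects the terms of degree at least $2$. Let $U:=L(A^-)\subseteq B^-$. By Lemma~\ref{lem:half}, $f(a+y+z)=f(a+y)+L(z)$ for $y\in A^+$ and $z\in A^-$. The number of zeroes in $a+A^+$ is therefore $q^{\ell(A^-)-\ell(U)}\,|V(g)|$, where
\[
g:A^+/A^-\to B/U,\qquad g(y+A^-):=f(a+y)+U.
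\]
By Lemma~\ref{lem:half} again, all multilinear maps in $L+Q$ induce multilinear maps from $A^+/A^-$ to $B^+/U$. Their values lie in $C:=\{b\in B^+/U\mid\pi b=0\}$. If $g(0)\notin C$, then $g$ has no zeroes. Otherwise, $g$ is a polynomial map from $A^+/A^-$ to $C$, and both are vector spaces over $\F_q$.

Let $E_j:=B_1^+\times\dots\times B_j^+\subseteq B$ and $C_j:=C\cap((E_j+U)/U)$. The numbers $u_j:=\ell(U\cap E_j)-\ell(U\cap E_{j-1})$ satisfy
\[
\sum_ju_j=\ell(U),\qquad 0\le u_j\le\ell(B_j^-),\qquad \dim(C_j/C_{j-1})\le\ell(B_j^+)-u_j.
\]
The terms of $g$ of degree greater than $d_j$ take their values in $C_{j-1}$. In a basis of $C$ adapted to the chain $(C_j)$, the equation $g=0$ thus consists, for each $j$, of at most $\ell(B_j^+)-u_j$ equations of degree at most $d_j$. By the Ax Katz Theorem, the number of zeroes in $a+A^+$ is divisible by $q^e$ for some $e\in\N_0$ with
\[
De\ge D\bigl(\ell(A^-)-\ell(U)\bigr)+\ell(A^+)-\ell(A^-)-\sum_jd_j\bigl(\ell(B_j^+)-u_j\bigr).
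\]
Since $D\ge2$ and $\ell(A^-)\ge\ell(U)$, the right hand side is at least
\[
\ell(A)-\sum_jd_j\,\ell(B_j^+)-\sum_j(2-d_j)u_j.
\]
Finally, $(2-d_j)u_j\le d_j\,\ell(B_j^-)$. Hence $De\ge\ell(A)-\sum_jd_j\ell(B_j)$, and $e\ge\mu$.
\end{proof}

Following \cite{AM}, a \emph{polynomial expression} over a ring $R$ is an integer combination of nonempty words in the elements of $R$ and the variables. The degree of a word is the number of occurrences of variables in it.

\begin{thm}\label{thm:ring}
Let $R$ be a ring with $q^\ell$ elements, not necessarily commutative or with unity, that is an $\OO$-algebra. Let $f_1,\ldots,f_r$ be polynomial expressions over $R$ in $N$ variables with $\deg(f_j)\le d_j\in\N$. Then $q^\mu$ divides $|V(f_1,\ldots,f_r)|$, where
\[
\mu=\Bigl\lceil\frac{\ell\,(N-\sum_{j=1}^rd_j)}{\max_jd_j}\Bigr\rceil^+.
\]
In particular, this holds with $q=p$ for every ring with $p^\ell$ elements.
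\end{thm}
\begin{proof}
A word of degree $s$ induces the diagonal of an $s$-linear map from $R^N$ to $R$. We apply Theorem~\ref{thm:module} with $A:=R^N$ and $B_j:=R$. A ring with $p^\ell$ elements is an algebra over the $p$-adic integers.
\end{proof}

For $R=\F_q$, this is the Ax Katz Theorem. The exponent is attained for all $N,d_1,\ldots,d_r$ by the ring of $k\times k$ matrices over $\F_q$, for which $\ell=k^2$. Indeed, multiplication by matrix units extracts single entries. So any $k^2$ polynomials of degree at most $d$ in the $Nk^2$ entries of the variables are the entries of a polynomial expression of degree at most $d$, and the optimality follows from that of the Ax Katz Theorem \cite{Ka}.

\end{document}
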